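\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{hypothesis}[definition]{Hypothesis}

\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
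\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[On the structure theorem of non-Noetherian Iwasawa theory]{On the structure theorem of\\ non-Noetherian Iwasawa theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, elementary proof of the structure theorem of Burns, Daoud and Liang for finitely presented modules over commutative rings that are not assumed to be Noetherian, and remove a hypothesis from one of its claims. We then revisit its application to the Weil-\'etale cohomology of curves over finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $k$ a global function field of characteristic $p$. The torsion points of Drinfeld modules give rise to extensions of $k$ with Galois group $\ZZ_p^\NN$. The Iwasawa algebra of this group is not Noetherian, and so lies outside the scope of Bourbaki's structure theory \cite[Chap. VII, \S4]{bourbaki}. Bandini, Bars and Longhi \cite{bbl} dealt with this by taking limits of characteristic ideals over Noetherian quotients, and main conjectures over such towers were subsequently proved by, amongst others, Angl\`es, Bandini, Bars and Longhi \cite{abbl} and Bley and Popescu \cite{bp}. Burns, Daoud and Liang then showed that there is a structure theorem, up to pseudo-isomorphism, over the non-Noetherian ring itself \cite[Th. 2.3]{bdl}.

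Their proof, which is the only one that we know of in this generality, proceeds by analysing a ring of fractions of the coefficient ring. It uses Warfield's theorem on rings that are locally valuation rings \cite[Th. 3]{warfield}, results of Endo on semi-hereditary rings \cite{endo}, the decomposition of modules over semi-local Pr\"ufer domains \cite{fuchs-salce}, Cohen's criterion for a ring to be Noetherian \cite{cohen} and the theory of modules over Dedekind domains.

We shall prove the full theorem without any of these results (see Theorem \ref{structure}). In their place we use one observation: the scalars whose action on a module factors through a finite direct sum of cyclically presented modules form an ideal, and this ideal is not contained in any prime at which a presentation matrix can be diagonalised. A single factorisation obtained in this way gives two of the three claims of the theorem, by the two forms of the splitting lemma. The remaining claim is proved one prime at a time, and turns out not to need the hypothesis that the total quotient ring is semisimple. The only tools are row and column operations, Zorn's lemma, prime avoidance and basic properties of localisation.

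These techniques are themselves well known. Diagonalisation over valuation rings is classical (cf. \cite{kaplansky, warfield}). Showing that an ideal of `good' scalars lies in no maximal ideal is a standard local-global device, familiar from Quillen's patching argument \cite{quillen}, and a closely related local-global principle for direct summands is given by \'Alvarez, Herbera and P\v{r}\'ihoda in \cite{ahp}. The passage from local maps to pseudo-isomorphisms by clearing denominators is as in \cite{bourbaki} and \cite{bdl}. Our contribution is to show that these steps alone suffice.

In \S\ref{arithmetic section} we also shorten the derivation of the arithmetic application \cite[Th. 3.6]{bdl}, starting from the same results about Noetherian subextensions as are used there (see Theorem \ref{application}). One equality of ideals in that application needs to be amended when the Galois group has an element of order $p$, and we determine exactly when it holds (see Remark \ref{comparison} and Example \ref{counterexample}). All references to \cite{bdl} are to the version of January 2024.

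\section{Structure theory via factorisation}\label{structure section}

Let $A$ be a commutative unital ring, with total quotient ring $Q(A)$. We call an element of $A$ \textit{regular} if it is not a zero divisor. For an $A$-module $M$, the elements that are killed by some regular element form a submodule $M_\tor$. We set $M_\tf := M/M_\tor$ and
\[ \cP(M) := \{\fp : \fp \text{ is a prime of } A \text{ of height one and } (M_\tor)_\fp \neq 0\}.\]
A \textit{pseudo-isomorphism} is a homomorphism that becomes bijective after localisation at each prime of height at most one. A \textit{valuation ring} is a ring, possibly with zero divisors, in which the ideals are totally ordered by inclusion.

We recall two standard facts. Firstly, a minimal prime contains no regular element, so that a torsion module vanishes at every minimal prime. Secondly, if $X$ is finitely presented, then for every module $Y$ and prime $\fp$ there is a natural isomorphism
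\begin{equation}\label{hom} \Hom_A(X,Y)_\fp \cong \Hom_{A_\fp}(X_\fp,Y_\fp) \end{equation}
(see \cite[Chap. II, \S2.7]{bourbaki}).

\subsection{Statement of the structure theorem}

We use the terminology of \cite[Def. 2.1]{bdl}.

\begin{definition} A finitely generated $A$-module $M$ is \textit{amenable} if the following two conditions hold.
\begin{itemize}
\item[(P$_1$)] $A_\fp$ is a valuation ring whenever $\fp$ is a maximal member of the set of primes that lie in $\bigcup_{\fq\in\cP(M)}\fq$.
\item[(P$_2$)] $\cP(M)$ consists of finitely many primes, each of which is finitely generated.
\end{itemize}
\end{definition}

\begin{remark}\label{avoidance} If $\cP(M)$ is finite, then prime avoidance shows that the primes $\fp$ that occur in (P$_1$) are exactly the members of $\cP(M)$.
\end{remark}

\begin{theorem}\label{structure} The following claims hold for every finitely presented $A$-module $M$ that satisfies (P$_1$).
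\begin{itemize}
\item[(i)] If $M$ is torsion, then there is a pseudo-isomorphism
\[ M\oplus N \to \bigoplus_{\tau\in\cT} A/L_\tau \]
for some $A$-module $N$ and finitely many principal ideals $L_\tau$.
\item[(ii)] If $M$ is torsion and amenable, then there is a pseudo-isomorphism
\[ M \to \bigoplus_{\tau\in\cT} A/\fp_\tau^{e_\tau} \]
for finitely many primes $\fp_\tau\in\cP(M)$, not necessarily distinct, and integers $e_\tau\ge 1$.
\item[(iii)] If $Q(A)$ is semisimple, then there is a pseudo-isomorphism $M\to M_\tor\oplus M_\tf$.
\end{itemize}
\end{theorem}

These are respectively claims (i), (ii)(a) and (ii)(b) of \cite[Th. 2.3]{bdl}, except that the second is stated there only when $Q(A)$ is semisimple.

\subsection{Factorising a scalar}

We call an $A$-module \textit{elementary} if it is a finite direct sum of modules $A/Aa$ with $a\in A$. When $Q(A)$ is semisimple we require, in addition, that each $a$ is either zero or regular.

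\begin{lemma}\label{local} If $M$ is finitely presented and $A_\fp$ is a valuation ring, then $M_\fp\cong E_\fp$ for an elementary $A$-module $E$.
\end{lemma}

\begin{proof} In a presentation matrix of $M_\fp$ some entry divides all of the others. Move it to the top left corner, use it to clear the rest of the first row and column, and repeat with the remaining block. This shows that $M_\fp$ is a finite direct sum of modules $A_\fp/A_\fp a$, and we can scale each $a$ to come from $A$.

Now assume $Q(A)$ is semisimple, and so a finite product of fields. Given $a\in A$, clear the denominator of an idempotent of $Q(A)$ to obtain $b\in A$ that vanishes in exactly those factors in which $a$ does not. Then $ab=0$ and $a+b$ is regular. In the reduced ring $A_\fp$ one of $a$ and $b$ divides the other, so one of them has square zero and hence is zero. We can therefore replace $a$ by either $0$ or $a+b$ without changing its image in $A_\fp$.
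\end{proof}

\begin{proposition}\label{factor} Let $M$ be a finitely presented $A$-module and $S$ a multiplicative subset of $A$. Assume $A_\fp$ is a valuation ring for each $\fp$ that is maximal among the primes disjoint from $S$. Then there are an element $s$ of $S$, an elementary module $E$ and homomorphisms
\[ M\xrightarrow{\alpha}E\xrightarrow{\beta}M \quad\text{with}\quad \beta\alpha=s\cdot\id_M.\]
\end{proposition}

\begin{proof} Write $J$ for the set of $s\in A$ such that $s\cdot\id_M$ factors through an elementary module. This is an ideal: it contains $0$, and if $s$ and $s'$ factor through $E$ and $E'$, then $cs+s'$ factors through $E\oplus E'$ for every $c\in A$.

Suppose $J\cap S=\emptyset$. By Zorn's lemma, $J$ lies in an ideal $\fp$ that is maximal among the ideals disjoint from $S$. Such an ideal is prime, so $A_\fp$ is a valuation ring and Lemma \ref{local} gives an isomorphism $M_\fp\cong E_\fp$ with $E$ elementary. Both $M$ and $E$ are finitely presented. By (\ref{hom}), we can therefore write this isomorphism and its inverse as $\alpha/u$ and $\beta/v$, with $\alpha\in\Hom_A(M,E)$, $\beta\in\Hom_A(E,M)$ and $u,v\notin\fp$. Then $\beta\alpha-uv\cdot\id_M$ vanishes at $\fp$ and so, by (\ref{hom}) again, is killed by some $w\notin\fp$. Hence $uvw\cdot\id_M=(w\beta)\alpha$, so that $uvw\in J\setminus\fp$. This is a contradiction.
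\end{proof}

\subsection{The proof of Theorem \ref{structure}}

Condition (P$_1$) is the hypothesis of Proposition \ref{factor} for the set $S:=A\setminus\bigcup_{\fq\in\cP(M)}\fq$. We fix $s$, $E$, $\alpha$ and $\beta$ as in that result. If $\fq$ is a prime of height at most one, then either $\fq\in\cP(M)$, in which case $s\notin\fq$, or else $(M_\tor)_\fq=0$. Thus multiplication by $s$ is a pseudo-isomorphism from $M_\tor$ to itself.

We next note that if the composite of maps $X\xrightarrow{f}Y\xrightarrow{g}X$ is a pseudo-isomorphism, then so are both of the natural maps
\begin{equation}\label{split} X\oplus\ker(g)\to Y \qquad\text{and}\qquad Y\to X\oplus\coker(f).\end{equation}
Indeed, localisation is exact, and when $gf$ is bijective the map $f$ is injective and $Y=f(X)\oplus\ker(g)$.

To prove claim (i) we take $(f,g)=(\alpha,\beta)$. Since $M=M_\tor$, the first map in (\ref{split}) is then a pseudo-isomorphism $M\oplus\ker(\beta)\to E$, as required.

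To prove claim (iii) we note that, in this case, $E$ is the direct sum of $E_\tor$ and a free module. Let $\rho:E\to E_\tor$ be the projection. As $\alpha$ and $\beta$ preserve torsion, $g:=\beta\rho\alpha$ maps $M$ into $M_\tor$ and acts on $M_\tor$ as multiplication by $s$. If we take $f$ to be the inclusion $M_\tor\to M$, then the second map in (\ref{split}) is a pseudo-isomorphism $M\to M_\tor\oplus M_\tf$.

To prove claim (ii) we fix $\fp\in\cP(M)$. By Remark \ref{avoidance}, $V:=A_\fp$ is a valuation ring. Its maximal ideal is finitely generated, and so is generated by a single element $\varpi$. By Lemma \ref{local}, $M_\fp$ is a finite direct sum of modules $V/I$ with $I\neq V$. Since $M$ vanishes at minimal primes and $\fp$ has height one, the only prime of $V$ that contains such an ideal $I$ is $V\varpi$. There is therefore a least integer $e\ge 1$ with $\varpi^e\in I$, and the total ordering of ideals gives
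\[ V\varpi^e\subseteq I\subsetneq V\varpi^{e-1}.\]
As $V\varpi^{e-1}/V\varpi^e$ is a simple module, it follows that $I=V\varpi^e=V\fp^e$.

Hence $M_\fp\cong C(\fp)_\fp$, where $C(\fp)$ is a finite direct sum of modules of the form $A/\fp^e$. By (\ref{hom}), there is a map $M\to C(\fp)$ that is bijective at $\fp$. Now $C(\fp)$ vanishes at every other prime of height at most one, and $M$ vanishes at every such prime outside the finite set $\cP(M)$. The combined map $M\to\bigoplus_{\fp\in\cP(M)}C(\fp)$ is therefore a pseudo-isomorphism. \qed

\begin{remark} The case $S=\{1\}$ of Proposition \ref{factor} is the theorem of Warfield that is used in \cite{bdl}, so that result has been reproved above rather than assumed. Note also that the proof of claim (iii) needs no finiteness property of $M_\tor$, since denominators are cleared on $M$ itself.
\end{remark}

\begin{example} The hypothesis on $Q(A)$ cannot be omitted from claim (iii). The ring $A=\ZZ_p\oplus\QQ_p\epsilon$, with $\epsilon^2=0$, is a valuation ring of dimension one, so (P$_1$) always holds and every pseudo-isomorphism is bijective. The module $M=A/A\epsilon$ is cyclic over a local ring, and so indecomposable. However, both $M_\tor\cong\QQ_p/\ZZ_p$ and $M_\tf\cong\ZZ_p$ are non-zero.
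\end{example}

\section{The application to Weil-\'etale cohomology}\label{arithmetic section}

\subsection{Statement of the result}

Let $k$ be a global function field of characteristic $p$, and $K/k$ a Galois extension with group $\ZZ_p^\NN\times G$, where $G$ is finite and abelian. Let $\Sigma$ be a finite non-empty set of places of $k$ such that $K/k$ is unramified outside $\Sigma$ and no member of $\Sigma$ splits completely in $K$. For each intermediate field $L$ we set
\[ \Lambda_L:=\ZZ_p[[\Gal(L/k)]],\quad M_L:=\varprojlim_F\,\ZZ_p\otimes H^1((\mathcal{O}_F^\Sigma)_{W\text{\'et}},\mathbb{G}_m),\quad C_L:=\varprojlim_F\,\ZZ_p\otimes\mathrm{Cl}(\mathcal{O}_F^\Sigma).\]
Here $F$ runs over the finite extensions of $k$ in $L$, $\mathcal{O}_F^\Sigma$ is the ring of $\Sigma$-integers of $F$, and the transition maps are corestrictions and norms. We write $\theta_L\in\Lambda_L$ for the Stickelberger element, denoted by $\theta_L^\Sigma$ in \cite[\S3.2.1]{bdl}. It is the limit over $F$ of the values at zero of the $\Sigma$-truncated equivariant $L$-series of $F/k$.

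Let $(\gamma_i)_{i\ge1}$ be a topological basis of $\ZZ_p^\NN$, set $X_i:=\gamma_i-1$, and let $K_n$ be the subfield of $K$ fixed by all $\gamma_i$ with $i>n$. We abbreviate
\[ A_n:=\Lambda_{K_n}=\ZZ_p[G][[X_1,\dots,X_n]],\quad A:=\Lambda_K=\varprojlim_nA_n,\quad M:=M_K,\quad\theta:=\theta_K.\]
The following condition is a restatement of \cite[Hyp. 3.5]{bdl}.

\begin{hypothesis}\label{hyp} For some $n_0$, each place in $\Sigma$ has infinite decomposition group in $K_{n_0}/k$.
\end{hypothesis}

\begin{theorem}\label{application} The following claims hold, where in (ii), (iii) and (iv) we assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] $M$ is the cokernel of a square matrix over $A$, and $A_n\otimes_AM\cong M_{K_n}$ for every $n$.
\item[(ii)] $\theta$ is regular and generates $\Fit^0_A(M)$. In particular, $M$ is torsion.
\item[(iii)] If no prime in $\cP(M)$ contains $|G|$, then there is a pseudo-isomorphism $M\to\bigoplus_{\tau\in\cT}A/\fp_\tau^{e_\tau}$ as in Theorem \ref{structure}(ii). The ideals $\fc:=\prod_{\tau\in\cT}\fp_\tau^{e_\tau}$ and $A\theta$ agree at every prime of height at most one. They are equal if and only if either $p\nmid|G|$ or $M=0$.
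\item[(iv)] For $n\ge n_0$, multiplication by $X_{n+1}$ is injective on both $M_{K_{n+1}}$ and $C_{K_{n+1}}$.
\end{itemize}
\end{theorem}

\subsection{Preliminaries}

We use three arithmetic facts that predate \cite{bdl}. They are due to Burns \cite[Prop. 4.1, Prop. 4.4 and (4)]{db} and rely on work of Lichtenbaum \cite{lichtenbaum} and Flach \cite{flach}. We state them in the form in which they are used in \cite[\S3.2]{bdl}.
\begin{itemize}
\item[(A$_1$)] If $F/k$ is finite, then $M_F$ is the cokernel of a square matrix over $\Lambda_F$, and for $k\subseteq F'\subseteq F$ corestriction induces an isomorphism $\Lambda_{F'}\otimes_{\Lambda_F}M_F\cong M_{F'}$.
\item[(A$_2$)] Under Hypothesis \ref{hyp}, for each $n\ge n_0$ the element $\theta_{K_n}$ is regular in $A_n$ and generates $\Fit^0_{A_n}(M_{K_n})$.
\item[(A$_3$)] For every $n$, the $A_n$-module $C_{K_n}$ embeds in $M_{K_n}$.
\end{itemize}

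Let $\chi$ run over representatives of the Galois conjugacy classes of $p$-adic characters of $G$, and set $R_\chi:=\varprojlim_n\ZZ_p[\chi][[X_1,\dots,X_n]]$. Nishimura \cite[Th. 1]{nishimura} proved that $\varprojlim_nD[[X_1,\dots,X_n]]$ is a unique factorisation domain whenever each $D[[X_1,\dots,X_n]]$ is, and this applies to $R_\chi$.

The surjection $\chi:A\to R_\chi$ arises from $\ZZ_p[G]\to\ZZ_p[\chi]$ by flat base change. Its kernel $\fn_\chi$ is therefore a finitely generated prime, and the map $A\to\prod_\chi R_\chi$ is injective and becomes bijective when $|G|$ is inverted. In particular, every prime of $A$ contains some $\fn_\chi$, and each $\chi$ is non-zero on regular elements.

\subsection{The proof of Theorem \ref{application}}

To prove claim (i) we choose relations by compactness (a similar device is used for Fitting ideals in \cite{py}). Let $F_0$ be the fixed field of $\ZZ_p^\NN$, and let $F$ run over the finite extensions of $F_0$ in $K$. By (A$_1$), the map $M\to M_{F_0}$ is onto, so we can choose a map $A^d\to M$ whose composite with it is also onto. Since $\Gal(F/F_0)$ is a $p$-group, (A$_1$) and Nakayama's lemma show that each induced map $\Lambda_F^d\to M_F$ is onto. Write $W_F$ for its kernel, and $Z_F$ for the set of $d\times d$ matrices whose columns generate $W_F$.

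By (A$_1$) and Schanuel's lemma, $W_F\oplus\Lambda_F^c\cong W'\oplus\Lambda_F^d$ for some $c$ and some module $W'$ with $c$ generators. Counting generators over each local factor of $\Lambda_F$ shows that $Z_F$ is non-empty. By Nakayama's lemma it is a union of cosets of $pW_F^d$ in $W_F^d$, and so is compact. By (A$_1$), the sets $Z_F$ form an inverse system, and its limit therefore contains a matrix $\Theta$ over $A$. For every intermediate field $L$ of $K/k$, the sequence
\begin{equation}\label{presentation} \Lambda_L^d\xrightarrow{\Theta}\Lambda_L^d\to M_L\to0\end{equation}
is then exact. For finite $L/k$ this follows from (A$_1$), and in general it follows by passing to limits of compact modules. Taking $L=K$ and $L=K_n$ gives claim (i).

For $n\ge n_0$, (\ref{presentation}) and (A$_2$) imply that the image of $\det(\Theta)$ in $A_n$ is $u_n\theta_{K_n}$ for a unique unit $u_n$. By uniqueness these units are compatible, so $\det(\Theta)\in A^\times\theta$. As each $\theta_{K_n}$ is regular, so is $\theta$, and this proves claim (ii).

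To prove claim (iv), suppose $X_{n+1}x=\Theta y$ with $x,y\in A_{n+1}^d$. Since $\Theta$ has regular determinant over $A_n=A_{n+1}/(X_{n+1})$, one has $y=X_{n+1}z$ for some $z$, and hence $x=\Theta z$. Thus $X_{n+1}$ is injective on $M_{K_{n+1}}$, and so also on $C_{K_{n+1}}$ by (A$_3$).

Turning to claim (iii), we note that each $\fp\in\cP(M)$ contains both $\theta$ and some $\fn_\chi$. As $\fp$ has height one, $\fp/\fn_\chi$ is generated by a prime factor of the non-zero element $\chi(\theta)$, and this gives (P$_2$). As $|G|\notin\fp$, the ring $A_\fp$ is the discrete valuation ring $(R_\chi)_{\fp/\fn_\chi}$, and this gives (P$_1$) by Remark \ref{avoidance}. Theorem \ref{structure}(ii) therefore provides the pseudo-isomorphism. Comparing the Fitting ideals of its two sides at a prime $\fq$ of height at most one gives $\fc_\fq=A_\fq\theta$.

If $M=0$, then $\fc=A=A\theta$. If $p\nmid|G|$, then $A=\prod_\chi R_\chi$. In each factor $\fc$ and $A\theta$ are then non-zero principal ideals with the same prime factorisation, so they are equal.

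Finally, assume $p$ divides $|G|$ and $\fc=A\theta$. Suppose $\cT$ contains an element $\tau$, and choose $\chi$ with $\fn_\chi\subsetneq\fp_\tau$. As a factor of $A\theta$, the ideal $\fp_\tau$ is invertible. Thus $\fn_\chi=\fp_\tau\mathfrak{a}$ for an ideal $\mathfrak{a}$, and $\mathfrak{a}\subseteq\fn_\chi$ since $\fn_\chi$ is prime. Hence $\fn_\chi=\fp_\tau\fn_\chi$. By Nakayama's lemma, $\fn_\chi$ vanishes at any maximal ideal $\mathfrak{m}\supseteq\fp_\tau$, so that $A_\mathfrak{m}$ is a domain. However, $A$ is a finite product of local rings $R_\psi[P]$, where $P\neq 1$ is the Sylow $p$-subgroup of $G$ and $\psi$ is a character of $G/P$, and none of these is a domain. It follows that $\cT$ is empty, so $\theta$ is a unit and $M=0$. \qed

\begin{remark}\label{comparison} Claims (i), (ii) and (iv) imply the corresponding claims of \cite[Th. 3.6]{bdl}. For claim (iv), the kernels of $X_{n+1}$ are shown there to be pseudo-null under a condition on $|G|$, whereas we find that they vanish without it. Claim (iii) of loc. cit. asserts that $\fc=A\theta$ whether or not $p$ divides $|G|$. The next example shows that this cannot be maintained, though we claim no priority for the correction over later revisions of \cite{bdl}. Theorem \ref{structure} is not affected by this point.
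\end{remark}

\begin{example}\label{counterexample} Take $k=\FF_p(t)$ and $\Sigma=\{0,\infty\}$. Let $K$ be the compositum of the constant $\ZZ_p$-extension $k_\infty$, the $\ZZ_p^\NN$-extension inside the $t$-power Carlitz cyclotomic tower, and $k(y)$ with $y^p-y=t$. The first is unramified, and the others are totally ramified at $0$ and at $\infty$ respectively and unramified elsewhere. Thus $\Gal(K/k)\cong\ZZ_p^\NN\times G$ with $G=\langle g\rangle$ of order $p$, and we can arrange that $k_\infty\subseteq K_1$, so that Hypothesis \ref{hyp} holds.

The zeta function of $\mathbb{G}_m$ over $\FF_p$ shows that the image of $\theta$ in $\Lambda_{k_\infty}$ is $(1-\sigma)/(1-p\sigma)$ for a topological generator $\sigma$ of $\Gal(k_\infty/k)$. This is not a unit, so $M\neq0$. It is also not divisible by $p$, so $\theta\notin(p,g-1)$. Every prime that contains $p$ contains the non-minimal prime $(p,g-1)$, and so no prime in $\cP(M)$ contains $|G|=p$. Theorem \ref{application}(iii) therefore applies and shows that $\fc\neq A\theta$.
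\end{example}

\end{document}
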